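\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\RP{\mathbb{RP}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Dyadic lattices and linking forms of Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which linking forms on finite abelian groups come from closed oriented Seifert fibred $3$-manifolds, with orientable or non-orientable base. This completes the solution of the realization problem of Bryden and Deloup. The criterion involves only the ranks and parities of the homogeneous components of the $2$-primary part, and one sign. For groups needing at least three generators we also find the least possible number of exceptional fibres. The smallest form that is not realized has order $64$ and is unique.
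\end{abstract}
\maketitle

\section{Introduction}
A \emph{linking form} is a non-degenerate symmetric bilinear form $\lambda\colon G\times G\to\Q/\Z$ on a finite abelian group. A closed oriented $3$-manifold $M$ has such a form on the torsion subgroup of $H_1(M;\Z)$, and Kawauchi and Kojima \cite{KK} showed that every linking form arises in this way. Which forms arise if $M$ is required to be Seifert fibred? Throughout the paper Seifert manifolds are closed and oriented, but their base surfaces may be non-orientable.

Bryden and Deloup \cite{BD} conjectured that all linking forms are realized by Seifert manifolds, and they proved this for groups of odd order. Hillman \cite{Hillman} realized all forms whose $2$-primary part lives on a group $(\Z/2^k)^n$. He also showed that the conjecture fails for some inhomogeneous $2$-groups. For an orientable base he found restrictions on the parities of the homogeneous components, and these are the only restrictions when the Euler number is zero; see \cite[Theorems A10 and A11]{HillmanBook}. For a non-orientable base the linking form was computed from the Seifert invariants by Crisp and Hillman \cite{CH}. To our knowledge, the set of all realizable forms has not been described. We give such a description here.

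The answer is phrased in terms of the following invariants.

\begin{definition}\label{def:levels}
Let $\lambda$ be a linking form on $G$. Write the $2$-primary part of $G$ as $G_2\cong\bigoplus_{k\ge1}(\Z/2^k)^{r_k}$, and for $k\ge 0$ put
\[G^{>k}=\bigoplus_{j>k}(\Z/2^j)^{r_j}.\]
A \emph{level} of $\lambda$ is an integer $k\ge1$ with $r_k>0$. A level $k$ is \emph{even} if $2^{k-1}\lambda(x,x)=0$ whenever $2^kx=0$, and it is \emph{odd} otherwise.

Let $2^N$ be the exponent of $G_2$. We put $\epsilon(\lambda)=-1$ if $N\ge2$ and the function
\[G_2\to\Z/4,\qquad x\mapsto 2^N\lambda(x,x)\bmod 4,\]
takes both of the values $1$ and $3$. In all other cases we put $\epsilon(\lambda)=1$.
\end{definition}

The words `even' and `odd' describe the form at level $k$, not the integer $k$. The trivial group counts as cyclic.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a linking form on $G$, and let $r$ be the minimal number of generators of $G$.
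\begin{itemize}
\item[(a)] The form $\lambda$ is realized by a Seifert manifold with orientable base and non-zero Euler number if and only if $G^{>k}$ is cyclic for every even level $k$. One can then take the base to be $S^2$, with at most $r+1$ exceptional fibres, and prescribe the sign of the Euler number.
\item[(b)] The form $\lambda$ is realized by a Seifert manifold with orientable base and Euler number zero if and only if $G^{>k}=0$ for every even level $k$.
\item[(c)] The form $\lambda$ is realized by a Seifert manifold with non-orientable base if and only if there is an integer $K\ge0$ such that $K$ is not an odd level, all levels below $K$ are odd, and
\[G^{>K}\cong\Z/2^{K+2},\qquad\text{or}\qquad G^{>K}\cong(\Z/2^{K+1})^2\text{ and }\epsilon(\lambda)=1.\]
One can then take the base to be $\RP^2$, with at most $r$ exceptional fibres.
\end{itemize}
\end{theorem}

Part (b), and the observation that an even level restricts the levels above it, are due to Hillman. We include (b) because our argument gives it at no extra cost.

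The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:lattices} -- \ref{sec:global}. Linking forms on $2$-groups satisfy many relations between neighbouring levels \cite{KK}. We avoid these relations by working with lattices over the $p$-adic integers $\Z_p$, for which the realization problem can be solved exactly, up to isometry.

Section~\ref{sec:lattices} collects the facts on lattices that we need. In Sections~\ref{sec:data} and~\ref{sec:padic} we show that the $p$-primary part of the linking form of a Seifert manifold is presented by a sublattice of a diagonal lattice. This sublattice is cut out by one linear equation if the base is orientable, and by one congruence if it is not. In Section~\ref{sec:split} we split off the diagonal entries of non-maximal valuation. Hensel's lemma makes this step reversible, which is the reason why no gaps between the levels are needed. The entries of maximal valuation are treated in Section~\ref{sec:top}, where the sign $\epsilon$ appears. In Section~\ref{sec:global} we assemble the solutions at different primes into one manifold.

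Combining the three cases we obtain the answer to the question of Bryden and Deloup.

\begin{theorem}\label{thm:all}
Let $\lambda$ be a linking form on $G$, and let $r$ be the minimal number of generators of $G$.
\begin{itemize}
\item[(a)] The form $\lambda$ is realized by a Seifert manifold if and only if for every even level $k$
\[G^{>k}\text{ is cyclic},\qquad\text{or}\qquad G^{>k}\cong(\Z/2^{k+1})^2\text{ and }\epsilon(\lambda)=1.\]
In that case it is realized by a Seifert rational homology sphere.
\item[(b)] Suppose that $\lambda$ is realized and $r\ge3$. The least number of exceptional fibres in a realization is $r$ if the condition of Theorem~\ref{thm:main}(c) holds, and $r+1$ if it does not.
\end{itemize}
\end{theorem}
\begin{proof}
An even level $k$ has $r_k\ge2$, by Theorem~\ref{thm:wall} and Lemma~\ref{lem:read}. Hence each of the three conditions of Theorem~\ref{thm:main} implies the condition in (a). Conversely, assume the latter. If $G^{>k}$ is cyclic for all even levels, Theorem~\ref{thm:main}(a) applies. Otherwise some even level $K$ satisfies the second alternative. For $j<K$ the group $G^{>j}$ then needs at least four generators, so $j$ is not an even level, and Theorem~\ref{thm:main}(c) applies. Seifert manifolds over $\RP^2$, and those over $S^2$ with non-zero Euler number, are rational homology spheres.

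The upper bounds in (b) are contained in Theorem~\ref{thm:main}. The lower bounds follow from Corollary~\ref{cor:rank}.
\end{proof}

These statements go beyond the earlier results in three respects.
\begin{itemize}
\item For non-zero Euler number we give a necessary and sufficient condition, with no hypothesis on the $2$-primary part.
\item We characterize the forms realized over non-orientable bases. Here the ranks and parities of the levels do not decide the question, and the sign $\epsilon$ is needed.
\item For $r\ge 3$ the realizations use the least possible number of exceptional fibres.
\end{itemize}

For $t\in\Q/\Z$ let $[t]$ denote the form on a cyclic group, of the same order as $t$, whose distinguished generator has self-linking $t$. Following \cite{KK}, let $E_0^k$ and $E_1^k$ be the forms on $(\Z/2^k)^2$ with matrices
$2^{-k}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
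$2^{-k}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

\begin{example}\label{ex:intro}
The forms
\[E_0^1\perp[\tfrac14]\perp[\tfrac14]\qquad\text{and}\qquad E_0^1\perp[\tfrac14]\perp[-\tfrac14]\]
have the same underlying group and the same parities. The first is the linking form of a Seifert manifold and the second is not.
\end{example}

Section~\ref{sec:example} carries out the construction in a concrete case. In Section~\ref{sec:small} we show that the second form of Example~\ref{ex:intro} is the smallest one that is not realized.

\section{Review of lattices and linking forms}\label{sec:lattices}
Let $R$ be $\Z$ or $\Z_p$, and let $F$ be its field of fractions. We identify $\Q_p/\Z_p$ with the $p$-primary part of $\Q/\Z$, and we write $v$ for the $p$-adic valuation.

A \emph{lattice} is a finitely generated free $R$-module with a symmetric $R$-valued bilinear form $x\cdot y$, which may be degenerate. The \emph{norm} of $x$ is $x\cdot x$. We write $\la a_1,\dots,a_n\ra$ for a diagonal lattice, and $L(s)$ for $L$ with its form multiplied by $s$. A $\Z_2$-lattice is \emph{even} if all norms are even, and \emph{odd} otherwise. In particular the zero lattice is even.

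If $L$ is non-degenerate and $L^*\subset L\otimes F$ is its dual, then $L^*/L$ carries an $F/R$-valued linking form, the \emph{discriminant form} $\disc L$. For a degenerate lattice, $\disc L$ means the discriminant form of the quotient by the radical. If $L$ is a $\Z$-lattice, the $p$-primary part of $\disc L$ is $\disc(L\otimes\Z_p)$.

The following facts are classical; see \cite{Wall} and \cite[Chapter 8]{Cassels}.

\begin{theorem}\label{thm:wall}\leavevmode
\begin{itemize}
\item[(a)] Every linking form on a $p$-group is the discriminant form of a lattice $U_1(p)\perp U_2(p^2)\perp\cdots$, where the $U_k$ are unimodular $\Z_p$-lattices, almost all zero.
\item[(b)] A unimodular $\Z_p$-lattice has an orthogonal basis if $p$ is odd, or if $p=2$ and the lattice is odd. An even unimodular $\Z_2$-lattice has even rank.
\item[(c)] The isometry class of a non-degenerate $\Z_p$-lattice does not change under a sufficiently small perturbation of its Gram matrix.
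\end{itemize}
\end{theorem}

The invariants of Definition~\ref{def:levels} can be read off from any such decomposition.

\begin{lemma}\label{lem:read}
Let $\lambda=\disc\bigl(U_0\perp U_1(2)\perp\dots\perp U_N(2^N)\bigr)$, where the $U_k$ are unimodular $\Z_2$-lattices and $U_N\neq0$. For $k\ge1$ we have $r_k=\rank U_k$, and $k$ is an odd level if and only if $U_k$ is odd.

If $N\ge2$ and $U_{N-1}$ is even, then $\epsilon(\lambda)=-1$ if and only if $U_N$ has both a vector of norm $1$ and a vector of norm $3$ modulo $4$.
\end{lemma}
\begin{proof}
The underlying group is $\bigoplus_j U_j/2^jU_j$, and $\lambda(x,x)=\sum_j2^{-j}x_j\cdot x_j$. If $2^kx=0$, then $x_j\in2^{j-k}U_j$ for $j>k$. It follows that $2^{k-1}\lambda(x,x)=\frac12x_k\cdot x_k$ in $\Q/\Z$, which proves the first assertion. For the second, note that
\[2^N\lambda(x,x)\equiv x_N\cdot x_N+2\,x_{N-1}\cdot x_{N-1}\pmod4.\qedhere\]
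\end{proof}

We will twice use the following way of simplifying a lattice.

\begin{lemma}\label{lem:isotropic}
Suppose $u,u'\in L$ satisfy $u\cdot u=0$ and $u\cdot u'=1$. Then $L$ is isometric to the orthogonal sum of $u^\perp/Ru$ and a unimodular lattice. In particular $\disc L\cong\disc(u^\perp/Ru)$.
\end{lemma}
\begin{proof}
The span $H$ of $u$ and $u'$ has determinant $-1$. Thus $L=H\perp H^\perp$ and $u^\perp=Ru\perp H^\perp$.
\end{proof}

\section{Seifert data and their linking forms}\label{sec:data}
It is convenient to allow Seifert invariants that are $p$-adic numbers.

\begin{definition}\label{def:datum}
A \emph{Seifert datum} over $R$ is a tuple $(t;e)=(t_1,\dots,t_n;e)$ with $t_i\in F/R$ and $e\in F$, such that $e+\sum t_i=0$ in $F/R$. Data that differ by entries $t_i=0$ are identified.
\end{definition}

Given a datum, let $A=[t_1]\perp\dots\perp[t_n]$, and let $\xi\in A$ be the sum of the distinguished generators. Choose a non-degenerate lattice $P$, an isometry $\disc P\cong A$, and a vector $\gamma\in P^*$ representing $\xi$. Consider the space $(P\otimes F)\perp(Ff\oplus Fz)$, where
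\[f\cdot f=e,\qquad f\cdot z=2,\qquad z\cdot z=0.\]
Put $w=\gamma+f$. Then $w\cdot w=\gamma\cdot\gamma+e\in R$, so we obtain lattices
\begin{equation}\label{eq:Lpm}
L^+=P\oplus Rw,\qquad L^-=P\oplus Rw\oplus Rz.
\end{equation}
The lattice $L^-$ is non-degenerate, and $L^+$ is degenerate exactly when $e=0$.

\begin{lemma}\label{lem:independent}
Up to isometry, the forms $\lambda^\pm(t;e):=\disc L^\pm$ depend only on the datum. Moreover $\lambda^-(t;e)\cong\lambda^-(t;e+4s)$ for $s\in R$.
\end{lemma}
\begin{proof}
Put $W^+=Ff$ and $W^-=Ff\oplus Fz$, and give $A\oplus W^\pm$ the $F/R$-valued form induced by the forms on the two summands. The submodule $L^+/P$ is generated by $(\xi,f)$, and $L^-/P$ is generated by $(\xi,f)$ and $(0,z)$. If $L^\pm$ is non-degenerate, then $(L^\pm)^*/P$ is the annihilator of $L^\pm/P$ in $A\oplus W^\pm$. This describes $\disc L^\pm$ in terms of $A$, $\xi$ and $e$.

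If $e=0$, the quotient of $L^+$ by its radical is $P+R\gamma$. Its discriminant form is $\xi^\perp/R\xi$, which again depends only on the datum.

Finally, replacing $f$ by $f+sz$ leaves $L^-$ unchanged and replaces $e$ by $e+4s$.
\end{proof}

A datum over $\Z$ gives a datum over each $\Z_p$: we take the $p$-primary components of the $t_i$ and keep $e$. The forms $\lambda^\pm$ of this datum are the $p$-primary parts of $\lambda^\pm(t;e)$.

A Seifert manifold with exceptional fibres of types $(\alpha_i,\beta_i)$ and Euler number $e$ has the datum $(t;e)$ with $t_i=\beta_i/\alpha_i$. Every datum over $\Z$ occurs over every closed base surface. We fix the sign of linking forms so that the boundary of a plumbing of oriented surfaces along a tree has the discriminant form of the intersection lattice as its linking form. The opposite convention would not affect Theorem~\ref{thm:main}.

The next statement is a reformulation of the usual plumbing description. Formulas in terms of generators and relations can be found in \cite{BD,CH,Hillman}.

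\begin{proposition}\label{prop:plumbing}
Let $M$ be a Seifert manifold with datum $(t;e)$. If the base is orientable, the linking form of $M$ is $\lambda^+(t;e)$. If the base is a connected sum of $g\ge1$ projective planes, it is $\lambda^-(t;e+2g)$.
\end{proposition}
\begin{proof}
The manifold $M$ bounds a star-shaped plumbing whose central vertex $w$ is a disc bundle over the base surface; see \cite{Neumann}. The $i$-th arm is a chain of spheres with continued fraction $\alpha_i/\beta_i$, and the central weight is $e+\sum\beta_i/\alpha_i$. The discriminant form of the $i$-th arm is $[t_i]$, generated by the dual of the vertex adjacent to $w$.

Let $P$ be the orthogonal sum of the lattices of the arms, and let $\gamma\in P^*$ be the functional given by pairing with $w$. Then $\gamma$ represents $\xi$ and $\gamma\cdot\gamma=\sum\beta_i/\alpha_i$. So for an orientable base the intersection lattice is $L^+$.

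For a non-orientable base we apply Neumann's $\RP^2$-absorption \cite[Proposition 2.1, move R2]{Neumann} in reverse, $g$ times. The central surface becomes a sphere with the same weight. For each $j=1,\dots,g$ the graph acquires a vertex $u_j$ of weight $0$, which is joined to $w$ and to two new leaves $s_j,s_j'$ of weights $2,-2$.

Apply Lemma~\ref{lem:isotropic} to $u_1,\dots,u_g$ in turn. The resulting lattice is spanned by $P$ and the vectors
\[w'=w-\sum_js_j,\qquad z_j=s_j'-s_j.\]
Here $w'$ pairs with $P$ as $w$ does, $w'\cdot w'=w\cdot w+2g$ and $w'\cdot z_j=2$. The $z_j$ have norm zero and are orthogonal to $P$ and to each other. The differences $z_j-z_1$ therefore lie in the radical, and the quotient by their span is the lattice $L^-$ of the datum $(t;e+2g)$.
\end{proof}

\section{The $p$-adic lattices of a Seifert datum}\label{sec:padic}
In this section $R=\Z_p$.

\begin{definition}\label{def:theta}
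Let $a=(a_1,\dots,a_n)$, $n\ge1$, be a tuple of non-zero elements of $\Z_p$. Let $d_1,\dots,d_n$ be the standard basis of $\la a_1,\dots,a_n\ra$, and let $\phi$ be the linear functional with $\phi(d_i)=1$ for all $i$. We define the sublattices
\[\Theta^+(a)=\ker\phi,\qquad\Theta^-(a)=\phi^{-1}(2\Z_p).\]
The \emph{datum of $a$} is $(1/a_1,\dots,1/a_n;-\sum1/a_i)$.
\end{definition}

The lattices $\Theta^+(a)$ and $\Theta^-(a)$ have ranks $n-1$ and $n$. For odd $p$ the second one is the whole diagonal lattice.

\begin{remark}
For positive integers $a_i$, the lattice $\Theta^+(a)$ is the completed cycle lattice of a graph in which two vertices are joined by $n$ paths. Such graphs are used in \cite{GJRWW} to realize linking forms on Jacobians of graphs.
\end{remark}

\begin{proposition}\label{prop:theta}\leavevmode
\begin{itemize}
\item[(a)] If $(t;e)$ is the datum of $a$, then $\lambda^\pm(t;e)\cong\disc\Theta^\pm(a)$. The lattice $\Theta^+(a)$ is degenerate if and only if $e=0$.
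\item[(b)] Every Seifert datum over $\Z_p$ is the datum of some tuple $a$. If exactly $n\ge1$ of the $t_i$ are non-zero, then $a$ can be chosen of length $n$.
\end{itemize}
\end{proposition}
\begin{proof}
For (a), take $P=\la a_1,\dots,a_n\ra$ and $\gamma=\sum d_i/a_i$ in \eqref{eq:Lpm}. Then $w\cdot w=0$ and $w\cdot d_i=1$, so Lemma~\ref{lem:isotropic} applies to $w$. In $L^+$ the quotient $w^\perp/\Z_pw$ is $\ker\phi$. In $L^-$ it consists of the vectors $y+sz$ with $y\in P$ and $\phi(y)+2s=0$, and $y+sz\mapsto y$ is an isometry onto $\Theta^-(a)$.

For (b), suppose first that some $t_i$ is non-zero. Discard the zero entries and lift the others to elements of $\Q_p$ with sum $-e$. The lifts lie outside $\Z_p$, so their inverses $a_i$ lie in $\Z_p$. If all $t_i$ vanish, then $e\in\Z_p$, and $-e$ is either a unit or the sum of the units $1$ and $-e-1$. We take for $a_i$ the inverses of these units.
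\end{proof}

\begin{corollary}\label{cor:rank}
Let $M$ be a Seifert manifold with $n$ exceptional fibres. The torsion subgroup of $H_1(M;\Z)$ is generated by $\max(n-1,1)$ elements if the base is orientable, and by $\max(n,2)$ elements if it is not.
\end{corollary}
\begin{proof}
It suffices to consider one prime $p$ at a time. If some $t_i$ has a non-zero $p$-primary component, use Propositions~\ref{prop:plumbing} and~\ref{prop:theta}. Otherwise we may take $P=0$ over $\Z_p$, and then $L^+$ and $L^-$ have ranks $1$ and $2$.
\end{proof}

\section{Splitting off the lower levels}\label{sec:split}
The following lemma holds for every prime, including $p=2$.

\begin{lemma}\label{lem:split}
Let $n\ge2$ and suppose that $v(a_n)<v(a_1)$. Put
\begin{equation}\label{eq:ab}
b=a_1+a_n,\qquad a_1'=\frac{a_1a_n}{a_1+a_n}.
\end{equation}
Then $v(b)=v(a_n)$, $v(a_1')=v(a_1)$, and
\[\Theta^\pm(a_1,\dots,a_n)\cong\la b\ra\perp\Theta^\pm(a_1',a_2,\dots,a_{n-1}).\]
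Conversely, any non-zero $b,a_1'\in\Z_p$ with $v(b)<v(a_1')$ arise from a pair $a_1,a_n$ in this way.
\end{lemma}
\begin{proof}
The statement on valuations is immediate. Set
\[h=d_n-d_1,\qquad d_1'=d_1+\frac{a_1}{b}h=\frac{a_nd_1+a_1d_n}{b}.\]
Since $a_1/b\in\Z_p$, the vectors $h,d_1'$ form a basis of the span of $d_1,d_n$. We compute
\[h\cdot h=b,\qquad h\cdot d_1'=0,\qquad d_1'\cdot d_1'=a_1',\qquad\phi(h)=0,\qquad\phi(d_1')=1.\]
This gives the splitting for both signs.

For the converse, the polynomial $Y^2-Y+a_1'/b$ reduces to $Y(Y-1)$ modulo $p$. By Hensel's lemma it has roots $y_0\equiv0$ and $y_1\equiv1\pmod p$ in $\Z_p$, and $y_0\ne0$ because $a_1'\ne0$. The pair $a_1=by_0$, $a_n=by_1$ satisfies \eqref{eq:ab} and $v(a_n)<v(a_1)$.
\end{proof}

Applying the lemma repeatedly, in either direction, we obtain the following.

\begin{corollary}\label{cor:split}
Fix a sign. Up to isometry, the lattices $\Theta^\pm(a)$ are exactly the lattices
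\[\la b_1,\dots,b_s\ra\perp\Theta^\pm(u)(p^K),\]
where $K,s\ge0$, $0\le v(b_i)<K$, and $u$ is a non-empty tuple of units.
\end{corollary}

This already settles the local problem at odd primes.

\begin{corollary}\label{cor:odd}
Let $p$ be odd, and let $\lambda$ be a linking form on a $p$-group whose minimal number of generators is $s\ge1$. Then $\lambda$ is the discriminant form of a non-degenerate lattice $\Theta^+(a)$ with $a$ of length $s+1$, of a degenerate lattice $\Theta^+(a')$, and of a lattice $\Theta^-(a'')$ with $a''$ of length $s$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:wall} we have $\lambda\cong\disc\la b_1,\dots,b_s\ra$ with all $b_i\neq 0$. Choose $K$ larger than all $v(b_i)$. The first two claims follow from Corollary~\ref{cor:split}, as $\Theta^+(1)=0$ and $\Theta^+(1,-1)=\la0\ra$. For the third take $a''=(b_1,\dots,b_s)$.
\end{proof}

\section{The top level at the prime $2$}\label{sec:top}
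In this section $p=2$. We say that a unimodular lattice $T$ of rank two is \emph{admissible} if it does not have both a vector of norm $1$ and a vector of norm $3$ modulo $4$. By Theorem~\ref{thm:wall}(b), this means that $T$ is even, or $T\cong\la c,c'\ra$ with $c\equiv c'\pmod4$.

\begin{theorem}\label{thm:local}
Up to isometry, the $\Z_2$-lattices $\Theta^\pm(a)$ are exactly the lattices
\begin{equation}\label{eq:local}
\la b_1,\dots,b_s\ra\perp E(2^K)\perp X,
\end{equation}
where $K,s\ge0$, $0\le v(b_i)<K$, the lattice $E$ is even and unimodular, and $X$ is as follows.
\begin{itemize}
\item[$(+)$] $X=0$, or $X=\la c\ra$ with $c\in2^{K+1}\Z_2$. The value $c=0$ is allowed.
\item[$(-)$] $X=\la2^{K+2}u\ra$ with $u$ a unit, or $X=T(2^{K+1})$ with $T$ admissible.
\end{itemize}
\end{theorem}

By Corollary~\ref{cor:split} it is enough to understand tuples of units. For these we can dispense with the basis. Define a \emph{marked lattice} to be a pair $(I,\phi)$, where $I$ is an odd unimodular lattice and $\phi\colon I\to\Z_2$ is a linear functional such that
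\[\phi(y)\equiv y\cdot y\pmod2\qquad\text{for all }y\in I.\]
Write $I^{ev}=\phi^{-1}(2\Z_2)$. This is the sublattice of all vectors of even norm, and it has index two.

\begin{lemma}\label{lem:marked}\leavevmode
\begin{itemize}
\item[(a)] Up to isomorphism, the marked lattices are exactly the pairs $(\la u_1,\dots,u_n\ra,\phi)$ of Definition~\ref{def:theta} in which all $u_i$ are units.
\item[(b)] They are also exactly the pairs $(E\perp I_0,\,0\oplus\phi_0)$, where $E$ is even and unimodular and $(I_0,\phi_0)$ is a marked lattice of rank one or two.
\end{itemize}
\end{lemma}
\begin{proof}
The pairs listed in (a) and (b) are clearly marked lattices. Conversely, let $(I,\phi)$ be marked of rank $n$. By Theorem~\ref{thm:wall}(b) it has an orthogonal basis. The basis vectors have odd norms, so $\phi$ takes unit values on them, and we can rescale them to make these values $1$. This proves (a).

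The lattice $\ker\phi$ is even, and its reduction modulo $2$ is a hyperplane in the non-degenerate space $I/2I$. The radical of this hyperplane has dimension at most one. Lifting a basis of a complement of the radical, we obtain a unimodular sublattice $E\subset\ker\phi$ of rank $n-1$ or $n-2$. Then $I=E\perp E^\perp$. Since $I$ is odd and $E$ is even, $I_0=E^\perp$ is odd. This proves (b).
\end{proof}

\begin{lemma}\label{lem:small}
Let $(I_0,\phi_0)$ run over the marked lattices of rank one and two. Then, up to isometry,
\begin{itemize}
\item[(a)] $\ker\phi_0$ runs over the zero lattice and the lattices $\la c\ra$ with $c\in2\Z_2$;
\item[(b)] $I_0^{ev}$ runs over the lattices $\la4u\ra$ with $u$ a unit, and the lattices $T(2)$ with $T$ admissible.
\end{itemize}
\end{lemma}
\begin{proof}
In rank one we have $I_0=\la u\ra$ for an arbitrary unit $u$, with $\ker\phi_0=0$ and $I_0^{ev}=\la4u\ra$. We turn to rank two.

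The kernel of $\phi_0$ is even of rank one. Conversely, for $c\in2\Z_2$ the Gram matrix $\left(\begin{smallmatrix}c&1\\1&1\end{smallmatrix}\right)$ is unimodular, and the second coordinate is a marking with kernel $\la c\ra$. This proves (a).

For (b), write $I_0=\la u_1,u_2\ra$. The vectors $d_1+d_2$ and $d_1-d_2$ form a basis of $I_0^{ev}$. Hence $I_0^{ev}=T(2)$, where
\begin{equation}\label{eq:T}
T=\begin{pmatrix}\sigma&\tau\\ \tau&\sigma\end{pmatrix},\qquad\sigma=\frac{u_1+u_2}2,\qquad\tau=\frac{u_1-u_2}2.
\end{equation}
The determinant of $T$ is the unit $u_1u_2$. If $\sigma$ is even, then $T$ is even. If $\sigma$ is odd, then $\tau$ is even, and all odd norms in $T$ are congruent to $\sigma$ modulo $4$. In both cases $T$ is admissible.

Conversely, let $T$ be admissible. It suffices to embed $T(2)$ with index two in an odd unimodular lattice $I_0$. Indeed, $I_0$ has a marking because it has an orthogonal basis, and $T(2)$ is even, so it must equal $I_0^{ev}$.
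\begin{itemize}
\item \emph{Case 1: $T$ is odd.} Choose an orthogonal basis $x,y$ of $T$ with norms $c\equiv c'\pmod4$. In $T(2)\otimes\Q_2$ the vectors $(x+y)/2$ and $(x-y)/2$ have the odd norm $(c+c')/2$ and the even inner product $(c-c')/2$. They span the required lattice.
\item \emph{Case 2: $T$ is even.} In a basis $x,y$ its Gram matrix is $\left(\begin{smallmatrix}2i&j\\j&2k\end{smallmatrix}\right)$ with $j$ odd. One of $i$, $k$, $i+j+k$ is odd, so after a change of basis we may assume that $i$ is odd. In $T(2)\otimes\Q_2$ the vectors $x/2$ and $y$ have the Gram matrix $\left(\begin{smallmatrix}i&j\\j&4k\end{smallmatrix}\right)$, which is odd and unimodular.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:marked}, the lattices $\Theta^+(u)$ for tuples of units are exactly the lattices $E\perp\ker\phi_0$, and the lattices $\Theta^-(u)$ are exactly the lattices $E\perp I_0^{ev}$. Lemma~\ref{lem:small} lists the second summands. Multiply the forms by $2^K$ and apply Corollary~\ref{cor:split}.
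\end{proof}

\section{From $p$-adic lattices to Seifert manifolds}\label{sec:global}
The only quantity shared by the data at different primes is the Euler number. Over an orientable base, a new prime in its numerator creates torsion. A new prime in its denominator does not, provided that it divides the multiplicity of just one fibre. This leaves enough room for an approximation argument.

\begin{proposition}\label{prop:global}
Let $S$ be a finite set of primes containing $2$. For each $p\in S$ let $a^{(p)}$ be a non-empty tuple of at most $n$ non-zero elements of $\Z_p$. Let $\mu^\pm$ be the orthogonal sum of the forms $\disc\Theta^\pm(a^{(p)})$ over $p\in S$.
\begin{itemize}
\item[(a)] If all $\Theta^+(a^{(p)})$ are non-degenerate, then $\mu^+$ is realized over $S^2$ with a non-zero Euler number of either sign.
\item[(b)] If all $\Theta^+(a^{(p)})$ are degenerate, then $\mu^+$ is realized over $S^2$ with Euler number zero.
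\item[(c)] The form $\mu^-$ is realized over $\RP^2$.
\end{itemize}
In each case at most $n$ exceptional fibres are needed.
\end{proposition}
\begin{proof}
Let $(t_1^{(p)},\dots,t_n^{(p)};e_p)$ be the datum of $a^{(p)}$, padded with zeros if necessary. Let $\bar t_i\in\Q/\Z$ have the $p$-primary component $t_i^{(p)}$ for $p\in S$, and zero components at the other primes.

(a) All $e_p$ are non-zero. Put $q=\pm\prod_{p\in S}p^{v(e_p)}$, with the desired sign, so that $q/e_p$ is a unit of $\Z_p$ for every $p\in S$. By the Chinese remainder theorem there is a positive integer $m$ that is as close as we wish to $q/e_p$ in each of these rings. In particular $m$ is prime to all $p\in S$. Define a datum over $\Z$ by
\begin{equation}\label{eq:globaldatum}
e=q/m,\qquad t_i=\bar t_i\quad(i\ge2),\qquad t_1=-e-\sum_{i\ge2}t_i.
\end{equation}
We compute the $p$-primary part of $\lambda^+(t;e)$ for each prime $p$.
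\begin{itemize}
\item \emph{Case 1: $p\in S$.} Since $e$ is close to $e_p$, the localized datum is $(t^{(p)};e)$. It is the datum of the tuple obtained from $a^{(p)}$ by adding $e_p-e$ to $1/a_1^{(p)}$. This tuple is close to $a^{(p)}$, so by Theorem~\ref{thm:wall}(c) and Proposition~\ref{prop:theta} the $p$-primary part is $\disc\Theta^+(a^{(p)})$.
\item \emph{Case 2: $p$ divides $m$.} Exactly one entry, namely $t_1$, has a non-zero $p$-primary component. By Proposition~\ref{prop:theta} the $p$-primary part is the discriminant form of a lattice of rank zero.
\item \emph{Case 3: $p$ is any other prime.} The localized entries vanish and $e$ is a unit. We may take $L^+=\la e\ra$, which is unimodular.
\end{itemize}
Thus $\lambda^+(t;e)\cong\mu^+$, and Proposition~\ref{prop:plumbing} provides the manifold.

(b) Here all $e_p$ vanish, so $(\bar t;0)$ is a datum over $\Z$. It has the required localization at each $p\in S$. At the other primes we may take $L^+=\la0\ra$, whose discriminant form is trivial.

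(c) Choose a rational number $e$ in the class $-\sum\bar t_i$. Then $e-e_p\in\Z_p$ for all $p\in S$. After adding an integer to $e$ we may assume that $e-e_2\in4\Z_2$. For odd $p$ we have $\Z_p=4\Z_p$, so Lemma~\ref{lem:independent} shows that $\lambda^-(\bar t;e)$ has the required $p$-primary part for every $p\in S$. For $p\notin S$ we may take $P=0$, and then $L^-$ has determinant $-4$, a unit. Hence the Seifert manifold over $\RP^2$ with datum $(\bar t;e-2)$ has the linking form $\mu^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with necessity. By Propositions~\ref{prop:plumbing} and~\ref{prop:theta} and Theorem~\ref{thm:local}, the $2$-primary part of the linking form of a Seifert manifold is the discriminant form of a lattice \eqref{eq:local}. Lemma~\ref{lem:read} shows that all levels below $K$ are odd, that $K$ is not an odd level, and that $G^{>K}$ is the group underlying $\disc X$.

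If the base is orientable, $\disc X$ is cyclic, so $K$ is the only possible even level. If moreover $e=0$, the lattice is degenerate, so $X=\la0\ra$ and $G^{>K}=0$. This gives the conditions in (a) and (b). If the base is non-orientable, $G^{>K}$ is $\Z/2^{K+2}$ or $(\Z/2^{K+1})^2$. In the second case $\epsilon(\lambda)=1$. For $K=0$ this holds by definition, and for $K\ge1$ it follows from Lemma~\ref{lem:read}, because $E$ is even and $T$ is admissible.

For sufficiency, use Theorem~\ref{thm:wall}(a) to write the $2$-primary part of $\lambda$ as $\disc L$, where
\[L=U_1(2)\perp\dots\perp U_N(2^N).\]
The rank of $L$ is at most $r$. Set $U_k=0$ for $k=0$ and for $k>N$. At every odd level the lattice $U_k$ is diagonalizable.

Assume the condition in (a). Since an even level has $r_k\geq2$, there is at most one even level. Let $K$ be this level if it exists, and let $K=N+1$ otherwise. Then $L$ has the shape \eqref{eq:local} with $E=U_K$ and $X$ of type $(+)$. Hence $L\cong\Theta^+(a)$ for a tuple of length $\rank L+1\le r+1$.

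Under the condition in (b) we choose $K$ in the same way and get $X=0$. Then $L\perp\la0\ra$ also has the shape \eqref{eq:local}, so it is a degenerate lattice $\Theta^+(a)$.

Assume the condition in (c), and take the integer $K$ given there. If $G^{>K}\cong(\Z/2^{K+1})^2$ and $K\ge1$, then $U_{K+1}$ is admissible by Lemma~\ref{lem:read}. If $G^{>K}\cong(\Z/2)^2$ and $K=0$, then either $U_1$ is even, or we can replace it by $\la1,1\ra$ without changing $\disc L$. So in all cases we may assume that $L$ has the shape \eqref{eq:local} with $X$ of type $(-)$. Hence $L\cong\Theta^-(a)$ for a tuple of length $\rank L\le r$.

Let $S$ consist of $2$ and the primes dividing $|G|$. Corollary~\ref{cor:odd} supplies tuples of the same kind at the odd primes of $S$, with the same bounds on their lengths in cases (a) and (c). Proposition~\ref{prop:global} completes the proof.
\end{proof}

\section{Example. A form of order $48$}\label{sec:example}
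We follow the proof for the form
\[\lambda=E_0^1\perp[\tfrac14]\perp[\tfrac13].\]
Its only even level is $1$, and $G^{>1}=\Z/4$. By Theorem~\ref{thm:main} it is realized over $S^2$, but neither with Euler number zero nor over a non-orientable base. Here $r=3$, so four exceptional fibres are needed.

At the prime $2$ consider the marked lattice $\la1,1,1,-1\ra$. The vectors $d_1-d_4$ and $d_2-d_4$ span a hyperbolic plane $E\subset\ker\phi$. Its complement $I_0$ has the orthonormal basis $d_3$, $d_1+d_2-d_4$, and $\phi$ takes the value $1$ on both vectors. Therefore
\[\Theta^+(2,2,2,-2)\cong E(2)\perp\la4\ra,\]
which has the required discriminant form. The datum is $(\frac12,\frac12,\frac12,\frac12;-1)$. At the prime $3$ we take $\Theta^+(1,2)=\la3\ra$, whose datum has $t=0$ and $e_3=-\frac32$.

In \eqref{eq:globaldatum} we take $q=-3$ and $m=11$, so that $m\equiv q/e_2\pmod8$ and $m\equiv q/e_3\pmod3$. This gives the datum
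\[\bigl(\tfrac{17}{22},\tfrac12,\tfrac12,\tfrac12;-\tfrac3{11}\bigr).\]
The approximation is good enough. At the prime $2$ it replaces the entry $a_1=2$ by $-22/5$, which changes the Gram matrix by a multiple of $32$ and does not affect the discriminant form. At the prime $3$ we get $\disc\la-3/11\ra\cong[\frac13]$. So the Seifert manifold over $S^2$ with this datum has the linking form $\lambda$. As a check, its first homology has order $22\cdot2^3\cdot\frac3{11}=48$.

\section{Theorem~\ref{thm:all} for small groups}\label{sec:small}
Hillman's example $E_0^4\perp E_0^1$ of a form that no Seifert manifold realizes \cite[Appendix A]{HillmanBook} has order $1024$. We can now identify the smallest such form.

\begin{proposition}\label{prop:64}
Up to isometry, exactly one linking form on a group of order at most $64$ is not realized by a Seifert manifold. It is $E_0^1\perp[\frac14]\perp[-\frac14]$.
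\end{proposition}
\begin{proof}
By Theorem~\ref{thm:all}, a form that is not realized has an even level $k$ such that $G^{>k}$ is not cyclic. Then $|G|\ge4^k\cdot4^{k+1}\ge64$. Equality forces $k=1$ and $G=(\Z/2)^2\oplus(\Z/4)^2$. The only even form on $(\Z/2)^2$ is $E_0^1$, so $\lambda\cong E_0^1\perp\lambda'$ with $\lambda'$ a form on $(\Z/4)^2$. Such a form fails to be realized exactly when $\epsilon(\lambda)=-1$. By Lemma~\ref{lem:read} this means that $\lambda'\cong[\frac14]\perp[-\frac14]$.
\end{proof}

The other forms $E_0^1\perp\lambda'$ on this group are realized only over non-orientable bases. They all come from the manifolds over $\RP^2$ with four exceptional fibres of multiplicity two. For these manifolds the Euler number $e$ is an integer. Proposition~\ref{prop:plumbing} and formula~\eqref{eq:T} give the following table, in which $a$ is a tuple with $-\sum1/a_i\equiv e+2\pmod4$.

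\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$e\bmod4$ & $a$ & $I_0$ & $\lambda'$\\ \hline
$0$ & $(2,2,2,2)$ & $\la3,1\ra$ & $E_1^2$\\
$1$ & $(2,2,2,-2)$ & $\la1,1\ra$ & $[\frac14]\perp[\frac14]$\\
$2$ & $(2,2,-2,-2)$ & $\la1,-1\ra$ & $E_0^2$\\
$3$ & $(2,-2,-2,-2)$ & $\la-1,-1\ra$ & $[-\frac14]\perp[-\frac14]$
\end{tabular}
\end{center}

The second row realizes the first form of Example~\ref{ex:intro}.

\end{document}
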